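\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Cu}{C_u^*}
\newcommand{\Cum}{C_{u,\max}^*}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\title{An elementary proof that the maximal and reduced\\ uniform Roe algebras detect property A}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Deng--Tian and Fu--Li--Zhang that,
for a metric space $X$ of bounded geometry, the quotient map
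$$\lambda:\Cum(X)\to\Cu(X)$$
is injective exactly when $X$ has property A. The proof uses neither
interlacing polynomials nor Elek's theorem on uniform local amenability.
\end{abstract}

\section{Introduction}

The finite-propagation operators on a discrete metric space $X$ of bounded
geometry have two natural $C^*$-completions. The reduced one comes from
Roe's work on index theory \cite{Roe}, and the maximal one goes back to
Gong, Wang and Yu \cite{GWY}. They are related by a quotient map
$$
\lambda:\Cum(X)\longrightarrow\Cu(X).
$$
For group $C^*$-algebras, injectivity of the analogous map is equivalent to
amenability. The coarse counterpart of amenability is Yu's property A
\cite{Yu}. \v{S}pakula and Willett \cite{SW} showed that it suffices for
injectivity, and raised the following question.

\begin{question}\label{q}
Is property A also necessary for $\lambda$ to be injective?
\end{question}

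Property A amounts to amenability of the coarse groupoid of $X$
\cite[Theorem 5.3]{STY}. General groupoid theory does not settle the
question, since Willett \cite{Willett} found a non-amenable \'etale groupoid
whose two $C^*$-algebras agree. Question~\ref{q} was answered recently by
Deng and Tian \cite{DT} and by Fu, Li and Zhang \cite{FLZ}.

\begin{theorem}[\cite{DT,FLZ,SW}]\label{thm:main}
For a discrete metric space $X$ of bounded geometry, the map
$\lambda:\Cum(X)\to\Cu(X)$ is an isomorphism if and only if $X$ has
property A.
\end{theorem}

Both papers find graphs of large girth in a space without property A, and
sign their edges so that the reduced algebra detects the signs while the
maximal algebra can undo them. To find the graphs, both use Elek's theorem
\cite{Elek} and a Cheeger inequality. To find the signs, both use a theorem
proved with interlacing polynomials: that of Marcus, Spielman and Srivastava
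\cite{MSS} in \cite{DT}, and that of Kyng, Luh and Song \cite{KLS} in
\cite{FLZ}. Both constructions also have to control the vertex degrees.

We keep this plan, but need none of these theorems and no regularization of
the degrees. The main point is to let a separating hyperplane choose weights
on the edges. A signed graph either carries unit vectors that follow its
signs, or has edge weights with a spectral gap (Lemma~\ref{lem:alt}). We use
this alternative twice. For trivial signs and locally supported vectors, the
first case is property A. For random signs on a graph with thirteen times as
many edges as vertices, the first case is excluded by counting. The outcome
is a self-adjoint operator $T$ of finite propagation and a state $\Phi$ on
$\Cum(X)$ with
$$
\lambda(T)\le\tfrac12,\qquad \Phi(T)=\tfrac34.
$$

The other ingredients are borrowed, and are proved here in the form we need.
Duality was applied to property A by Sako \cite{Sako} and by Bell and
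Nag\'orko \cite{BN}. Lemma~\ref{lem:dyadic} is a variant of the dyadic
argument of Bilu and Linial \cite{BL}. Lemma~\ref{lem:girth} uses Erd\H{o}s's
deletion method \cite{Erdos} as in \cite{DT}; compare also \cite{Thom}. The
state is modelled on that of \cite{DT}. It is built from a signed version of
Haagerup's kernel \cite{Haagerup}, and signed distance kernels serve the same
purpose in \cite{FLZ}. The random hyperplane in Lemma~\ref{lem:signs} is that
of Goemans and Williamson \cite{GW}.

Section~\ref{sec:roe} fixes notation. Section~\ref{sec:graphs} proves the
alternative and produces the graphs, and Section~\ref{sec:state} defines the
state. In Section~\ref{sec:proof} we choose the signs and deduce
Theorem~\ref{thm:main}.

\section{Uniform Roe algebras and property A}\label{sec:roe}

\subsection{The two completions}

Throughout, $(X,d)$ is a discrete metric space of bounded geometry. Thus the
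closed balls satisfy $N(R):=\sup_x|B(x,R)|<\infty$ for all $R$. A matrix
$a=(a_{xy})$ has \emph{propagation at most $R$} if $a_{xy}=0$ whenever
$d(x,y)>R$.

\begin{definition}
Let $\C_u[X]$ be the $*$-algebra of bounded finite-propagation operators on
$\ell^2(X)$. Its closure in the operator norm $\norm{\cdot}$ is $\Cu(X)$. Its
completion in the norm $\sup_\pi\norm{\pi(a)}$, where $\pi$ runs over all
$*$-representations, is $\Cum(X)$. The map $\lambda$ extends the identity of
$\C_u[X]$.
\end{definition}

\begin{definition}\label{def:A}
The space $X$ has \emph{property A} if for all $R>0$ and $\rho\in(0,1)$ there
are $S>0$ and nonnegative unit vectors $\xi_x\in\ell^2(X)$, $x\in X$, such
that $\xi_x$ is supported in $B(x,S)$ and $\ip{\xi_x}{\xi_y}\ge\rho$ whenever
$d(x,y)\le R$.
\end{definition}

This is the usual definition, because
$\norm{\xi_x-\xi_y}^2=2-2\ip{\xi_x}{\xi_y}$. As in \cite{DT}, we quote one
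direction of Theorem~\ref{thm:main}.

\begin{theorem}[{\cite[Proposition 1.3]{SW}}]\label{thm:SW}
Property A implies that $\lambda$ is an isomorphism.
\end{theorem}

\subsection{Positive functionals}

The following fact is standard.

\begin{lemma}\label{lem:gns}
A linear functional $\Phi$ on $\C_u[X]$ with $\Phi(1)=1$ and $\Phi(a^*a)\ge0$
for all $a$ extends to a state on $\Cum(X)$.
\end{lemma}

\begin{proof}
The pairs $\{x,y\}$ with $0<d(x,y)\le R$ form a graph of bounded degree, so a
greedy colouring splits them into finitely many matchings. Let $u_i$ be the
permutation unitary that swaps the pairs of the $i$th matching, and let
$u_0=1$. Every bounded operator of propagation at most $R$ has the form
$\sum_i h_iu_i$ with $h_i\in\ell^\infty(X)$. Hence $\C_u[X]$ is spanned by its
unitaries. These act isometrically on the GNS space of $\Phi$, so all of
$\C_u[X]$ acts boundedly, and $\Phi$ is a vector state of a
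$*$-representation.
\end{proof}

\section{Local spectral gaps and graphs of large girth}\label{sec:graphs}

\subsection{An alternative for signed graphs}

From now on graphs $H=(V,E)$ are finite and simple. The \emph{girth} is the
length of a shortest cycle. A \emph{signing} assigns a sign
$\sigma_{xy}=\pm1$ to each edge $\{x,y\}$. A \emph{weighting} is a symmetric
matrix $A$ on $V$ of operator norm one, whose entries are nonnegative and
vanish off the edges. We put $A^\sigma=(\sigma_{xy}A_{xy})$. Functions on $V$
are real unless stated otherwise.

Every symmetric matrix $A$ with nonnegative entries satisfies
$|\ip{Af}{f}|\le\ip{A|f|}{|f|}$. Therefore $\norm{A}=\ip{Af}{f}$ for some unit
vector $f\ge0$. Similarly, $\norm{A^\sigma}\le\norm{A}$.

\begin{lemma}\label{lem:alt}
Let $H$ be a graph with a signing $\sigma$, and let $\theta>0$. Fix a cover of
$V$, and call a function \emph{local} if it is supported in a member of the
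cover. Then one of the following holds.
\begin{enumerate}
\item[(1)] There are local functions $f_1,\dots,f_r$ such that the vectors
$\eta_x=(f_1(x),\dots,f_r(x))$, $x\in V$, have norm one and
$\sigma_{xy}\ip{\eta_x}{\eta_y}>\theta$ on every edge.
\item[(2)] There is a weighting $A$ with
$\ip{A^\sigma f}{f}\le\theta\norm{f}^2$ for every local $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
For local $f$, define $q(f)\in\R^E$ by
$$
q(f)_{xy}=2\sigma_{xy}f(x)f(y)-\theta\bigl(f(x)^2+f(y)^2\bigr).
$$
The finite sums of these vectors form a convex cone. Suppose that some sum
$\sum_iq(f_i)$ has all its coordinates positive, and put $\eta_x=(f_i(x))_i$.
On every edge,
$$
2\sigma_{xy}\ip{\eta_x}{\eta_y}>\theta\bigl(\norm{\eta_x}^2+\norm{\eta_y}^2\bigr)
\ge2\theta\norm{\eta_x}\norm{\eta_y}.
$$
After adding $\delta_x$ to the list for each isolated vertex $x$, no $\eta_x$
is zero. Normalizing the $\eta_x$ gives (1).

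Otherwise a hyperplane separates the cone from the open positive orthant. So
there is a nonzero $w\in[0,\infty)^E$ with $w\cdot q(f)\le0$ for all local
$f$. Extend $w$ by zero to a symmetric matrix and put $m(x)=\sum_yw_{xy}$. The
inequality becomes
$$
\sum_{x,y}\sigma_{xy}w_{xy}f(x)f(y)\le\theta\sum_xm(x)f(x)^2.
$$
Let $A_{xy}=w_{xy}/\sqrt{m(x)m(y)}$, reading a quotient as zero when its
denominator vanishes. Since $A\sqrt m=\sqrt m$, the Schur test gives
$\norm{A}=1$. Substituting $f/\sqrt m$ for $f$ gives (2).
\end{proof}

\subsection{Local spectral gaps}

\begin{lemma}\label{lem:gap}
If $X$ lacks property A, there are $R>0$ and $\rho\in(0,1)$ with the following
property. For every $n\ge1$, some finite subset of $X$ carries a symmetric
matrix $A$ with nonnegative entries, norm one and propagation at most $R$,
such that
$$
(A^j)_{xy}\le\rho^j\qquad\text{for all $x,y$ and }1\le j\le n.
$$
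\end{lemma}

\begin{proof}
Take $R$ and $\rho$ for which Definition~\ref{def:A} fails, and put $S=nR$.
Given a finite $V\subseteq X$, join distinct points of $V$ at distance at most
$R$. Apply Lemma~\ref{lem:alt} with $\sigma\equiv1$, $\theta=\rho$ and the
cover by the sets $V\cap B(z,S)$, $z\in X$.

Suppose that (1) holds for every $V$. Choose $z_i$ with $f_i$ supported in
$B(z_i,S)$, and set
$$
\xi_x(z)=\Bigl(\sum_{i:\,z_i=z}f_i(x)^2\Bigr)^{1/2}\qquad(x\in V,\ z\in X).
$$
Then $\xi_x$ is a nonnegative unit vector supported in $B(x,S)$, and
$\ip{\xi_x}{\xi_y}\ge\ip{\eta_x}{\eta_y}$ by Cauchy--Schwarz. So the
conditions of Definition~\ref{def:A} can be met on every finite $V$ with the
same $S$. They are closed conditions, and each $\xi_x$ ranges over a compact
set. By Tychonoff's theorem they can be met on all of $X$, a contradiction.

Hence (2) holds for some $V$, and the compression of $A$ to each
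$V\cap B(x,S)$ has norm at most $\rho$. A walk of length $j\le n$ from $x$
stays in this ball. Thus $(A^j)_{xy}$ is either zero or an entry of the $j$th
power of the compression.
\end{proof}

\subsection{Graphs of large girth}

We first show that indicator functions detect the norm of a matrix up to a
logarithmic factor.

\begin{lemma}\label{lem:dyadic}
Let $P$ be a finite positive semidefinite matrix of norm one, with nonnegative
entries and row sums at most $2^\ell$, where $\ell\in\mathbb N$. Then some
nonempty set $W$ of indices satisfies $\ip{P1_W}{1_W}\ge|W|/(16\ell+72)$.
\end{lemma}

\begin{proof}
Let $\kappa$ be the maximum of $\ip{P1_W}{1_W}/|W|$. Take a unit vector
$f\ge0$ with $\ip{Pf}{f}=1$. For $i\in\mathbb Z$, let $g_i$ be $2^i$ times the
indicator of $\{2^{i-1}<f\le2^i\}$. Then $f\le\sum_ig_i$ and
$\sum_i\norm{g_i}^2\le4$. Cauchy--Schwarz for $P$ and the bound on the row
sums give, respectively,
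$$
\ip{Pg_i}{g_j}\le\frac\kappa2\bigl(\norm{g_i}^2+\norm{g_j}^2\bigr),\qquad
\ip{Pg_i}{g_j}\le2^{\ell+i-j}\norm{g_j}^2.
$$
Use the first bound when $|i-j|\le\ell+4$. For the other pairs use symmetry
and the second bound with $i<j$. This yields
$$
1\le\sum_{i,j}\ip{Pg_i}{g_j}\le4\Bigl((2\ell+9)\kappa+\frac18\Bigr),
$$
which is the claim.
\end{proof}

\begin{lemma}\label{lem:girth}
If $X$ lacks property A, there are $L>0$ and graphs $H_n=(V_n,E_n)$, $n\ge1$,
on pairwise disjoint nonempty subsets of $X$ such that
$$
\operatorname{girth}(H_n)>n,\qquad|E_n|\ge13|V_n|,\qquad
d(x,y)\le L\quad(\{x,y\}\in E_n).
$$
\end{lemma}

\begin{proof}
Take $R,\rho$ from Lemma~\ref{lem:gap} and an integer $c\ge1$ with
$N(R)\le2^c$. Fix an even $k\ge2$ with $\rho^{-k}\ge58(16ck+72)$, and put
$L=kR$.

Let $n\ge1$, and take $A$ from Lemma~\ref{lem:gap} with $kn$ in place of $n$.
The entries of $A$ are at most one, so $A^k$ has row sums at most $2^{ck}$.
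Lemma~\ref{lem:dyadic}, applied to $A^k$, gives a nonempty set $W$ for which
$Q=A^k/(2\rho^k)$ satisfies
$$
\sum_{x,y\in W}Q_{xy}\ge29|W|,\qquad(Q^j)_{xy}\le2^{-j}\quad(1\le j\le n).
$$
Join distinct points $x,y\in W$ independently with probability $Q_{xy}$. Only
points at distance at most $L$ are joined. The expected number of edges is at
least $\frac12(29-\frac12)|W|=(14+\frac14)|W|$. The expected number of cycles
of length at most $n$ is at most
$$
\sum_{j=3}^n\sum_{x\in W}(Q^j)_{xx}\le\frac{|W|}4.
$$
So in some outcome the edges outnumber these cycles by at least $14|W|$.
Deleting an edge from each such cycle leaves a graph on $W$ with girth greater
than $n$ and at least $14|W|$ edges.

This graph contains a cycle, so $|W|>n$. Given a finite set $Z\subseteq X$, we
may start with $n\ge N(L)|Z|$. Removing the vertices in $Z$ then destroys
fewer than $|W|$ edges, and at least $13|W|$ remain. We can therefore choose
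the $H_n$ one at a time, each avoiding its predecessors.
\end{proof}

\section{A state on the maximal completion}\label{sec:state}

Put $t=3/4$, and let $H$ be a graph with a signing $\sigma$. For each
unordered pair of vertices $x,y$ in the same component, choose a shortest path
between them and define
$$
K_H(x,y)=\prod_{e\text{ in the path}}t\sigma_e.
$$
For vertices in different components put $K_H(x,y)=0$. This kernel is real and
symmetric. It equals $1$ on the diagonal and $t\sigma_{xy}$ on the edges.

\begin{lemma}\label{lem:kernel}
If $H$ has girth greater than $n$ and $v:V\to\C$ is supported on at most $M$
vertices, then
$$
\sum_{x,y}K_H(x,y)\overline{v(x)}v(y)\ge-2Mt^{n/M^2}\norm{v}^2.
$$
\end{lemma}

\begin{proof}
The kernel of a forest is positive semidefinite. Indeed, root each tree and
take orthonormal vectors $e_x$. Put $\eta_x=e_x$ at the roots, and
$\eta_y=t\sigma_{xy}\eta_x+\sqrt{1-t^2}\,e_y$ when $y$ is a child of $x$.
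Adding one leaf at a time shows that the kernel is $\ip{\eta_x}{\eta_y}$.

Let $F$ be the subgraph consisting of the support of $v$ and all chosen paths
of length at most $n/M^2$ between its points. It has at most $n$ edges, so it
is a forest. Let $x,y$ be in the support of $v$. If their distance in $H$ is
at most $n/M^2$, then $K_H(x,y)=K_F(x,y)$. Otherwise both numbers have modulus
at most $t^{n/M^2}$. Replacing $K_H$ by $K_F$ thus makes the sum nonnegative,
and changes it by at most
$2t^{n/M^2}(\sum_x|v(x)|)^2\le2Mt^{n/M^2}\norm{v}^2$.
\end{proof}

\begin{lemma}\label{lem:state}
Let $H_n$ be signed graphs on sets $V_n\subseteq X$ with
$\operatorname{girth}(H_n)>n$. Let $f_n\in\ell^2(V_n)$ be real unit vectors,
and let $\omega$ be a free ultrafilter on $\mathbb N$. Then
$$
\Phi(a)=\lim_{n\to\omega}\Phi_n(a),\qquad
\Phi_n(a)=\sum_{x,y\in V_n}a_{xy}K_{H_n}(x,y)f_n(x)f_n(y),
$$
defines a functional on $\C_u[X]$ that extends to a state on $\Cum(X)$.
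\end{lemma}

\begin{proof}
Let $a$ have propagation at most $r$, and put $M=N(r)$. Each row and column of
$a$ has at most $M$ nonzero entries, so $|\Phi_n(a)|\le M\norm{a}$ and the
limit exists. Clearly $\Phi(1)=1$. For $z\in X$, the function
$v_z(x)=a_{zx}f_n(x)$ on $V_n$ is supported on at most $M$ vertices, and
$\sum_z\norm{v_z}^2=\sum_xf_n(x)^2\norm{a\delta_x}^2\le\norm{a}^2$. By
Lemma~\ref{lem:kernel},
$$
\Phi_n(a^*a)=\sum_z\sum_{x,y}K_{H_n}(x,y)\overline{v_z(x)}v_z(y)
\ge-2Mt^{n/M^2}\norm{a}^2\longrightarrow0.
$$
Hence $\Phi(a^*a)\ge0$, and Lemma~\ref{lem:gns} applies.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

It remains to choose the signs, and for this we use the alternative a second
time.

\begin{lemma}\label{lem:signs}
A nonempty graph with $|E|\ge13|V|$ has a signing $\sigma$ and a weighting $A$
such that every eigenvalue of $A^\sigma$ is at most $\frac12$.
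\end{lemma}

\begin{proof}
Recall Hoeffding's inequality: a sum of $p$ independent uniform signs is at
least $u>0$ with probability at most $e^{-u^2/(2p)}$. For a uniformly random
signing and a fixed $s\in\{\pm1\}^V$, the inequality
\begin{equation}\label{eq:signs}
\sum_{\{x,y\}\in E}\sigma_{xy}s_xs_y<\frac{|E|}3
\end{equation}
therefore fails with probability at most $e^{-|E|/18}$. This is less than
$2^{-|V|}$, as $13/18>\log2$. So some $\sigma$ satisfies \eqref{eq:signs} for
all $s$.

Apply Lemma~\ref{lem:alt} to this $\sigma$, with $\theta=\frac12$ and the
cover $\{V\}$. Suppose that (1) holds. Then on every edge the angle between
$\eta_x$ and $\sigma_{xy}\eta_y$ is less than $\pi/3$. Let $g$ be a uniformly
random unit vector in $\R^r$ and put $s_x=\operatorname{sign}\ip{\eta_x}{g}$.
The hyperplane $g^\perp$ separates two vectors at angle $\alpha$ with
probability $\alpha/\pi$. Each $\sigma_{xy}s_xs_y$ thus has expectation
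greater than $\frac13$, contrary to \eqref{eq:signs}. Hence (2) holds.
\end{proof}

\begin{theorem}\label{thm:converse}
If $X$ lacks property A, then $\lambda$ has a nonzero kernel.
\end{theorem}

\begin{proof}
Take the graphs $H_n$ of Lemma~\ref{lem:girth}, and give them the signings
$\sigma_n$ and weightings $A_n$ of Lemma~\ref{lem:signs}. Let
$$
T=\bigoplus_nA_n^{\sigma_n},
$$
extended by zero outside $\bigcup_nV_n$. This is a self-adjoint contraction of
propagation at most $L$. It therefore lies in $\C_u[X]$, and
$\lambda(T)\le\frac12$.

Choose real unit vectors $f_n$ with $\ip{A_nf_n}{f_n}=1$, and let $\Phi$ be
the state of Lemma~\ref{lem:state}. On each edge the sign in $T$ cancels the
sign in the kernel, so
$$
\Phi_n(T)=t\ip{A_nf_n}{f_n}=\tfrac34\qquad\text{for all }n.
$$
Hence $\Phi(T)=\frac34$, and the positive part $(T-\frac12)_+$ is nonzero in
$\Cum(X)$. Its image under $\lambda$ is $(\lambda(T)-\frac12)_+=0$.
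\end{proof}

Theorems~\ref{thm:SW} and~\ref{thm:converse} together give
Theorem~\ref{thm:main}.

\end{document}
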